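\documentclass[a4paper,reqno,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof that matchings of size greater than $3n/2$\\ guarantee a rainbow matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clemens and Ehrenm\"uller showed that $n$ matchings of size $\left(\frac32+o(1)\right)n$ in a bipartite multigraph always admit a rainbow matching of size $n$. We give a short, self-contained proof, consisting of one extremal choice and one counting argument. It uses no probability, exchanges only one edge of the rainbow matching, and shows that size $\lfloor 3n/2\rfloor+1$ is enough for every $n$.
\end{abstract}

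\section{Introduction}

Given $n$ matchings in a bipartite multigraph, how large must they be so that we can pick one edge from each and obtain a matching again? This note gives a simple proof of a known upper bound.

The question comes from Latin squares. Regard the rows and the columns of a Latin square of order $n$ as the two sides of $K_{n,n}$, and colour each edge by the symbol in the corresponding cell. Every colour class is then a perfect matching, and the partial transversals of the square are the \emph{rainbow matchings}, that is, the matchings in which no colour is repeated. Brualdi (see~\cite{BR}) and Stein~\cite{Stein} conjectured that there is always one with $n-1$ edges, and Montgomery~\cite{Mont} proved this for large $n$.

Now allow parallel edges and any number of vertices. Write $f(n)$ for the least $m$ with the following property: whenever the edges of a bipartite multigraph are partitioned into $n$ colour classes, all of them matchings with at least $m$ edges, there is a rainbow matching of size $n$. Aharoni and Berger~\cite{AB} proposed the following strengthening of the Brualdi--Stein conjecture.

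\begin{conjecture}\label{conj:AB}
If $n\geq 2$, then $f(n)=n+1$.
\end{conjecture}

The greedy bound $f(n)\leq 2n-1$ was lowered to $\lfloor 7n/4\rfloor$ by Aharoni, Charbit and Howard~\cite{ACH}, to $\lfloor 5n/3\rfloor$ by Kotlar and Ziv~\cite{KZ}, to $(3/2+o(1))n$ by Clemens and Ehrenm\"uller~\cite{CE}, and to $\lceil 3n/2\rceil+1$ by Aharoni, Kotlar and Ziv~\cite{AKZ}. The last two proofs start from a rainbow matching of size $n-1$, provided by~\cite{KZ}, and enlarge it through sequences of exchanges, with several cases to consider.

Pokrovskiy~\cite{Pok} later proved that $f(n)=(1+o(1))n$, and Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS} found a short proof of $f(n)\leq n+O(n^{3/4})$. Their sampling trick also seems to be the simplest previous route to the theorem of~\cite{CE}. It has three steps. A random set of vertices is reserved and controlled by a concentration inequality and a union bound. A separate result (from~\cite{BGS}, or from~\cite{KZ} if the constant $3/2$ suffices) gives a rainbow matching outside this set that uses almost all colours. The remaining colours are then placed greedily inside the set.

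For large $n$ the bounds of~\cite{MPS,Pok} are much stronger than ours. Our point is that the constant $3/2$ needs neither a random reserve, nor a preliminary result on almost full rainbow matchings, nor sequences of exchanges.

\begin{theorem}\label{thm:main}
For all $n\geq 1$ we have $f(n)\leq \lfloor 3n/2\rfloor+1$. In particular, $f(n)\leq\left(\frac32+\eps\right)n$ whenever $\eps>0$ and $n\geq 1/\eps$.
\end{theorem}

The second statement is the theorem of Clemens and Ehrenm\"uller, with an explicit threshold for $n$. The first equals the bound of~\cite{AKZ} for even $n$ and is smaller by one for odd $n$.

We write $[k]=\{1,\ldots,k\}$, and $d_S(v)$ denotes the number of edges of an edge set $S$ that contain the vertex $v$. Parallel edges count as different edges. An edge is \emph{free} with respect to a matching $R$ if it shares no vertex with any edge of $R$.

\section{Proof of Theorem~\ref{thm:main}}

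The idea is to choose a maximum rainbow matching that leaves as many free edges as possible, where at most two edges of each colour are counted. If a colour is missing, there are more than $n/2$ ways to exchange one of its edges into the matching. On average such an exchange gains at least three counted edges and loses fewer than three, which is impossible.

The exchange itself and the observations in Claims~\ref{claim:one} and~\ref{claim:many} are due to Kotlar and Ziv~\cite{KZ}, and they also form the first step in~\cite{AKZ,CE}. We include their proofs. The new ingredient is the choice of the matching, which lets us stop after this first step.

\begin{proof}
Let $F_0,\ldots,F_{n-1}$ be the colour classes, each a matching with more than $3n/2$ edges, and let $A$ and $B$ be the partite sets. Call a pair $(R,S)$ \emph{admissible} if $R$ is a rainbow matching of maximum size and $S$ is a set of edges that are free with respect to $R$, with at most two edges of each colour. (The set $S$ need not be a matching.) Fix an admissible pair with $|S|$ as large as possible, and let $X\subseteq A$ and $Y\subseteq B$ be the sets of vertices covered by $R$.

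Suppose that $|R|\leq n-1$, and say that $R$ does not use $F_0$. Let $z_1y_1,\ldots,z_ky_k$ be the edges of $F_0$ that avoid $X$, where $z_i\in A\setminus X$. Since $|X|\leq n-1$, we have
\begin{equation}\label{eq:k}
k>n/2+1.
\end{equation}
Each $y_i$ lies in $Y$, or else we could add $z_iy_i$ to $R$. Let $x_iy_i$ be the edge of $R$ at $y_i$. These $k$ edges are distinct, so we may number the colours such that $x_iy_i\in F_i$ for $i\in[k]$. Then
\[
R_i:=(R\setminus\{x_iy_i\})\cup\{z_iy_i\}
\]
is again a maximum rainbow matching. It does not use $F_i$, and it covers the same vertices as $R$, except that $z_i$ replaces $x_i$.

\begin{claim}\label{claim:one}
For $j\in[k]$, at most one edge of $F_j$ is free with respect to $R$.
\end{claim}

\noindent
Indeed, such an edge contains $z_j$, since otherwise it could be added to $R_j$.

\medskip
Let $T$ be the set of edges of $F_1\cup\ldots\cup F_k$ between $\{x_1,\ldots,x_k\}$ and $B\setminus Y$.

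\begin{claim}\label{claim:many}
For $j\in[k]$, at least three edges of $F_j$ belong to $T$.
\end{claim}

\noindent
Indeed, at most $n-1$ edges of $F_j$ meet $Y$, at most $n-1-k$ meet $X\setminus\{x_1,\ldots,x_k\}$, and at most one avoids $X\cup Y$. All other edges of $F_j$ lie in $T$, and by~\eqref{eq:k} their number exceeds
\[
3n/2-(n-1)-(n-1-k)-1=k-n/2+1>2.
\]

By Claim~\ref{claim:one} we have $|S|\leq k+2(n-k)$, which is less than $3k$ by~\eqref{eq:k}. The vertices $z_1,\ldots,z_k\in A$ are distinct, so together with Claim~\ref{claim:many} this gives
\[
\sum_{i=1}^k d_S(z_i)\;\leq\;|S|\;<\;3k\;\leq\;|T|\;=\;\sum_{i=1}^k d_T(x_i).
\]
Hence $d_S(z_i)<d_T(x_i)$ for some $i\in[k]$. Obtain $S'$ from $S$ by deleting the edges at $z_i$ and adding the edges of $T$ at $x_i$. The added edges were not in $S$, since they meet $X$, and so $|S'|>|S|$.

All edges of $S'$ are free with respect to $R_i$. Moreover, only the classes $F_1,\ldots,F_k$ receive new edges. Each of them has at most one edge in $S$, by Claim~\ref{claim:one}, and at most one edge at $x_i$, so it has at most two edges in $S'$. Thus $(R_i,S')$ is admissible, contradicting the choice of $(R,S)$.
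\end{proof}

\section{Open problems and concluding remarks}

The proof uses the maximality of $|R|$ only to ensure that none of $R,R_1,\ldots,R_k$ can be extended by a single edge. It therefore describes a deterministic local search. Start with $R=S=\varnothing$. While $|R|<n$, extend one of these matchings and reset $S$ to $\varnothing$ if possible, and otherwise pass to $(R_i,S')$. Since $|S|\leq 2n$ throughout, a rainbow matching of size $n$ is reached within $n(2n+1)$ steps.

The constant $3/2$ is what the count in Claim~\ref{claim:many} requires. For colour classes of size $n+h$, the vertices $x_1,\ldots,x_k$ and the vertices that $F_j$ joins to $B\setminus Y$ may form two sets of size about $h$ inside $X$, and these need not intersect when $h<n/2$. It would be interesting to know whether a similar extremal choice, with exchanges on both sides of the graph, gives an equally direct proof of $f(n)=(1+o(1))n$, the asymptotic form of Conjecture~\ref{conj:AB}.

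\end{document}
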